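\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
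\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Non-homogeneous convex domains\\ covering compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\footnotetext[0]{2020 {\itshape Mathematics Subject Classification}.
Primary 32Q30; Secondary 32J18, 32M05, 53E30.}
\maketitle

\begin{abstract}
In every dimension $n\ge 6$ we construct a compact complex manifold
whose universal cover is a convex domain in $\bC^n$
that is not homogeneous.
Hence Frankel's theorem fails without the hyperbolicity assumption,
even if ``symmetric'' is weakened to ``homogeneous''.
The domains are products of $\bC^t$ and the tube over a divisible cone.
For indecomposable non-homogeneous cones,
we give a necessary and sufficient arithmetic condition
for such a product to have a compact quotient by an affine group
that acts on the tube with virtually solvable kernel.
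\end{abstract}

\section*{Introduction}

\begin{para}
In \cite{Frankel} Frankel proved a conjecture recorded by Yau:
a Kobayashi hyperbolic convex domain in $\bC^n$
which covers a compact complex manifold
is biholomorphic to a bounded symmetric domain.
The same conclusion was recently obtained
for bounded semialgebraic domains in \cite{OpenAI}.

An arbitrary convex domain is affinely equivalent to $D\times\bC^t$
with $D$ hyperbolic and convex.
Frankel's theorem does not apply if $t>0$,
because the deck group may act non-discretely on $D$.
This happens for the surfaces of Inoue \cite{Inoue},
for the manifolds of Oeljeklaus-Toma \cite{OT},
and for their generalizations in \cite{EndoPajitnov} and \cite{CaoZheng}.
In these examples $D$ is a product of half planes, and so is still symmetric.
One is thus led to the following question.
\begin{quote}
Is every convex domain in $\bC^n$
which covers a compact complex manifold homogeneous?
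\end{quote}
To our knowledge this has been undecided,
although we do not know of a place where it is stated as a conjecture.
Theorem \ref{counterexample} answers it negatively for every $n\ge 6$.

Our domains $D$ are the tubes $T_C=\bR^s+\ii\,C$
over indecomposable cones $C$ which are divisible but not homogeneous.
Such cones were discovered by Kac-Vinberg \cite{KV},
and they come in continuous families.
The group $\Aut(T_C)$ always acts cocompactly on $T_C$,
but the existence of a compact quotient of $T_C\times\bC^t$
turns out to be an arithmetic matter.
Let $\Delta_C$ be the group of linear automorphisms of $C$
of determinant $\pm1$.
Theorem \ref{main theorem} says that $T_C\times\bC^t$
has a compact quotient by an affine group,
acting on $T_C$ with virtually solvable kernel,
if and only if $\Delta_C$ is virtually conjugate into $\GL_s(\cO_K)$
for a number field $K$ with {\slshape exactly one} real place
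and $r$ complex places, where $1\le r\le t/s$.

The quotients also show a new behavior of the Chern-Ricci flow.
On Inoue surfaces and Oeljeklaus-Toma manifolds,
the known collapsed limits of the normalized flow
are circles and flat tori \cite{TW}, \cite{FTWZ}, \cite{Zheng}.
Here we obtain, for instance, a metric on the product
of a circle and a surface of genus at least two.
\end{para}

\begin{para}
The construction combines two known ideas.
One is Tsuchihashi's \cite{Tsuchihashi},
who divided $T_C$ by a lattice and a subgroup of $\Delta_C$
to obtain cusp singularities.
The other is that of Inoue and Oeljeklaus-Toma,
in which the complex places of a number field
compensate for the expansion by a unit at the real places.

For the converse, we compare two representations of the deck group.
The first is its linear part on $\bR^s\oplus\bC^t$.
The second is the Lie algebra of a unipotent normal subgroup
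of its Zariski closure, and is defined over $\bZ$.
A hull in the sense of Fried-Goldman \cite{FriedGoldman}
relates them at every point of the domain,
but equivariance is available only at a fixed point of a Levi subgroup,
which lies on the boundary.
Benoist's density theorem \cite{Benoist}
allows us to pass to that point.
The condition on the real places then follows
from the parity of multiplicities.

Section \ref{preliminaries} recalls the facts on cones that we need.
Section \ref{automorphisms} determines the automorphisms of the tubes,
and Section \ref{construction} constructs the compact quotients.
Section \ref{integrality} studies arbitrary holomorphic deck groups.
The two representations are compared in Section \ref{comparison}.
Section \ref{flow} treats the Chern-Ricci flow.
The theorems above are deduced in Section \ref{main results}.
\end{para}

\begin{para}
The counterexamples are unconditional.
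The converse statements assume that the kernel of the action on $T_C$
is virtually solvable, and we do not know whether this is automatic.
We prove that $6$ is the least dimension
in the class of Theorem \ref{main theorem},
but we do not decide the question above for $n\le 5$.
\end{para}

\section{Preliminaries}
\label{preliminaries}

\begin{para}
A complex manifold is {\slshape homogeneous}
if its group of holomorphic automorphisms is transitive.
A group of automorphisms {\slshape divides} the manifold
if it acts freely and properly discontinuously with compact quotient.
\end{para}

\begin{para}
Let $V=\bR^s$.
By a {\slshape cone} we mean a non-empty open convex cone $C\subset V$
whose closure contains no line.
It is {\slshape homogeneous} if its stabilizer $\Aut(C)\subset\GL(V)$
is transitive on $C$,
and {\slshape indecomposable} if it is not a product
of two cones of positive dimension.
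The group $\Aut(C)$ is closed and acts properly on $C$.
The characteristic function
\[
\varphi(y)=\int_{C^{\ast}}e^{-\langle\xi,y\rangle}d\xi \qquad (y\in C),
\]
where $C^{\ast}$ is the dual cone,
satisfies $\varphi(gy)=|\det g|^{-1}\varphi(y)$ for $g\in\Aut(C)$,
and the Hessian of $\log\varphi$ is positive definite
(see \cite{VinbergHC}).
We set
\[
S=\{y\in C\ ;\ \varphi(y)=1\},\qquad
\Delta_C=\{g\in\Aut(C)\ ;\ |\det g|=1\}.
\]
Then $C=\bR_{>0}\times S$ and $\Aut(C)=\bR_{>0}\times\Delta_C$.
The cone is {\slshape divisible}
if a discrete subgroup of $\Delta_C$ acts cocompactly on $S$.
\end{para}

\begin{defn}
For brevity, we call a cone {\slshape exotic}
if it is indecomposable, divisible and not homogeneous.
This forces $s\ge 3$.
\end{defn}

\begin{thm}[Benoist \cite{Benoist}]
\label{density}
Let $C$ be an exotic cone.
If a discrete subgroup of $\Delta_C$ acts cocompactly on $S$,
then its Zariski closure contains $\SL(V)$.
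\end{thm}

\begin{para}
\label{discreteness}
Let $C$ be exotic.
By Theorem \ref{density}, $\Lie\Delta_C$ is an ideal of $\mathfrak{sl}(V)$.
It is a proper ideal because $\SL(V)$ does not preserve $C$.
Hence $\Delta_C$ is discrete.
It acts properly and cocompactly on $S$, and so is finitely generated.
Each of its subgroups of finite index
acts absolutely irreducibly on $V$, again by Theorem \ref{density}.
\end{para}

\begin{para}
\label{KV cones}
For a real number $\lambda>0$, we set
\[
(a_{ij})=
\begin{pmatrix}
2&-\lambda&-1\\
-2/\lambda&2&-1\\
-1&-1&2
\end{pmatrix}
\]
and define reflections $s_1,s_2,s_3$ of $\bR^3$
by $s_i(e_j)=e_j-a_{ij}e_i$.
By \cite{KV} and \cite{VinbergDLG},
they generate a discrete group $W_{\lambda}$
isomorphic to the hyperbolic triangle reflection group of type $(3,3,4)$,
which preserves a cone $C_{\lambda}$
and acts cocompactly on the corresponding surface $S$.
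Direct computation gives
\begin{equation}
\label{traces}
\tr(s_1s_2s_3)=1+\lambda,\qquad \tr(s_3s_2s_1)=1+2/\lambda .
\end{equation}
\end{para}

\begin{lem}[Kac-Vinberg \cite{KV}]
\label{KV is exotic}
If $\lambda\ne\sqrt2$, then $C_{\lambda}$ is exotic
and $W_{\lambda}$ has finite index in $\Delta_{C_{\lambda}}$.
\end{lem}
\begin{proof}
A cone in $\bR^3$ which is decomposable or homogeneous
is an octant or a Lorentz cone.
The automorphism group of an octant is virtually abelian,
whereas $W_{\lambda}$ is not.
If $C_{\lambda}$ is a Lorentz cone,
then $W_{\lambda}$ preserves a non-degenerate symmetric bilinear form $b$,
and $a_{ij}=2b(e_i,e_j)/b(e_i,e_i)$.
This gives $a_{12}a_{23}a_{31}=a_{21}a_{32}a_{13}$,
that is, $\lambda=2/\lambda$.
So $C_{\lambda}$ is exotic.
The index is finite because $\Delta_{C_{\lambda}}$ is discrete
and $W_{\lambda}$ is cocompact on $S$.
\end{proof}

\section{Automorphisms of tube domains}
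\label{automorphisms}

\begin{para}
For a cone $C$ and an integer $t\ge0$, we set
\[
T_C=V+\ii\,C\subset\bC^s,\qquad
\cD=T_C\times\bC^t,\qquad
E=V\oplus\bC^t .
\]
Thus $\cD$ is a convex domain and $E$ is a real subspace of $\bC^{s+t}$.
Points of $\bC^{s+t}$ are written as $(z,w)$.
The group $V\rtimes\Aut(C)$ acts on $T_C$ by $z\mapsto gz+b$.
Since $C$ lies in a simplicial cone,
$T_C$ is biholomorphic to a bounded domain.

By Kaup-Matsushima-Ochiai \cite{KMO},
the Lie algebra of $\Aut(T_C)$ is $\fg_{-1}\oplus\fg_0\oplus\fg_1$,
where $\fg_{-1}=V$ consists of the real constant vector fields,
$\fg_0=\Lie\Aut(C)$ consists of linear vector fields,
and the elements of $\fg_1$ are homogeneous quadratic vector fields.
\end{para}

\begin{prop}
\label{automorphism group}
Let $C$ be exotic.
Then $\Aut(T_C)=V\rtimes\Aut(C)$,
and every automorphism of $\cD$ covers an automorphism of $T_C$.
\end{prop}
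\begin{proof}
By \ref{discreteness}, $\fg_0$ is spanned by the Euler vector field.
Write an element of $\fg_1$ as $z\mapsto q(z,z)$
with $q$ symmetric and $\bC$-bilinear.
Its bracket with $a\in V$ lies in $\fg_0$,
so $q(a,z)=\ell(a)z$ for a linear form $\ell$ on $V$.
The symmetry $\ell(a)b=\ell(b)a$ forces $\ell=0$, because $s\ge2$.
Hence $\fg_1=0$,
and the identity component of $\Aut(T_C)$ is $V\rtimes\bR_{>0}$.

Its commutator subgroup $V$ is normal in $\Aut(T_C)$.
So for $f\in\Aut(T_C)$ there is $g\in\GL(V)$
with $f(z+a)=f(z)+ga$ for all $a\in V$.
As $f$ is holomorphic, $f(z)=gz+b$ with $b\in\bC^s$.
From $gC+\im b=C$ we obtain $gC=C$ by comparing recession cones.
Then $\pm\im b$ lie in the closure of $C$, and $\im b=0$.

Finally, every holomorphic map $\bC^t\to T_C$ is constant
by Liouville's theorem.
Applying this to an automorphism of $\cD$ and to its inverse
gives the last assertion.
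\end{proof}

\begin{cor}
\label{not homogeneous}
If $C$ is exotic, every orbit of $\Aut(\cD)$
has real codimension $s-1$ in $\cD$.
\end{cor}
\begin{proof}
The orbit of $(z,w)$ is $(V+\ii\,\bR_{>0}\Delta_C\im z)\times\bC^t$,
and $\Delta_C$ is discrete.
\end{proof}

\begin{cor}
\label{not Kahler}
If $C$ is exotic and $\Pi$ divides $\cD$,
then $X=\cD/\Pi$ has no balanced metric
and does not satisfy the $\partial\dbar$-lemma.
In particular, it is not K\"ahler.
\end{cor}
\begin{proof}
An automorphism of $\cD$ changes $\log\varphi(\im z)$ by a constant.
Hence $\dbar\log\varphi(\im z)$ descends to $X$,
and $\theta=\ii\,\partial\dbar\log\varphi(\im z)$
is a non-zero semipositive exact $(1,1)$-form on $X$.
For every Hermitian form $\omega$ we have
$\int_X\theta\wedge\omega^{s+t-1}>0$,
so $\omega^{s+t-1}$ is not closed.
By the maximum principle, $\theta$ is not $\partial\dbar$-exact.
\end{proof}

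\section{Construction of compact quotients}
\label{construction}

\begin{para}
\label{data}
Let $K\subset\bR$ be a number field
whose only real embedding is the inclusion.
Let $\sigma_1,\dots,\sigma_r$ represent the conjugate pairs
of its non-real embeddings, and assume $r\ge1$.
By Dirichlet's theorem there is a unit $u\in\cO_K$ with $u>1$.

Let $C$ be a cone and let $\Delta\subset\Delta_C\cap\GL_s(\cO_K)$
be a torsion-free discrete subgroup acting cocompactly on $S$.
We set
\[
\Gamma=u^{\bZ}\times\Delta\subset\GL_s(\cO_K),\qquad
\Pi=\cO_K^s\rtimes\Gamma,\qquad t=rs .
\]
An element $(b,g)\in\Pi$ acts on $\cD=T_C\times(\bC^s)^r$
by the complex affine map
\begin{equation}
\label{action}
(z,w_1,\dots,w_r)\longmapsto
\bigl(gz+b,\ \sigma_1(g)w_1+\sigma_1(b),\ \dots,\ \sigma_r(g)w_r+\sigma_r(b)\bigr).
\end{equation}
The induced action on $T_C$ is faithful.
\end{para}

\begin{prop}
\label{compact quotient}
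The group $\Pi$ divides $\cD$.
The map $\im z$ makes $X=\cD/\Pi$ a real torus bundle over
$C/\Gamma=(\bR_{>0}/u^{\bZ})\times(S/\Delta)$.
\end{prop}
\begin{proof}
Since $K$ has only one real place,
the map $b\mapsto(b,\sigma_1(b),\dots,\sigma_r(b))$
is the Minkowski embedding of $\cO_K^s$.
Its image $\Lambda$ is therefore a lattice in $E$,
and $\cD/\Lambda=C\times(E/\Lambda)$.
The projection from this product to $C$ is proper and $\Gamma$-equivariant.
The group $\Gamma$ acts on $C=\bR_{>0}\times S$
properly discontinuously and cocompactly,
and freely because it is torsion-free.
Its action on $\cD/\Lambda$ inherits these three properties.
\end{proof}

\section{Integrality}
\label{integrality}

Throughout this section and the next,
$C$ is an exotic cone and $\Pi$ is a group dividing $\cD=T_C\times\bC^t$.
Note that $\Pi$ is finitely generated.

\begin{para}
By Proposition \ref{automorphism group},
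$\gamma\in\Pi$ acts on $T_C$ by $z\mapsto g(\gamma)z+b(\gamma)$.
We write $g(\gamma)=u(\gamma)\delta(\gamma)$
with homomorphisms
\[
u:\Pi\longrightarrow\bR_{>0},\qquad
\delta:\Pi\longrightarrow\Delta_C .
\]
The {\slshape kernel} of $\Pi$ means the subgroup acting trivially on $T_C$.
We set $\Pi_0=\ker\delta$.
The image of $\Pi_0$ in $\Aut(T_C)$ lies in $V\rtimes\bR_{>0}$.
So $\Pi_0$ is virtually solvable if the kernel of $\Pi$ is.
For $y\in S$, the group $\Pi_0$ preserves the contractible manifold
\[
\Sigma_y=(V+\ii\,\bR_{>0}\,y)\times\bC^t ,
\]
which is closed in $\cD$.
\end{para}

\begin{lem}
\label{cocompactness}
The group $\delta(\Pi)$ has finite index in $\Delta_C$,
and $\Pi_0$ acts cocompactly on every $\Sigma_y$.
In particular, $u(\Pi_0)\ne\{1\}$.
\end{lem}
\begin{proof}
Let $q:\cD\to S$ be the equivariant projection with fibers $\Sigma_y$.
Choose a compact set $F\subset\cD$ with $\Pi F=\cD$.
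Then $\delta(\Pi)q(F)=S$.
So every coset in $\delta(\Pi)\backslash\Delta_C$
contains an element sending $y$ into $q(F)$.
There are only finitely many such elements,
since $\Delta_C$ is discrete and acts properly.

For the same reason, only finitely many elements
$\delta(\gamma_1),\dots,\delta(\gamma_k)$ of $\delta(\Pi)$
send a point of $q(F)$ to $y$.
Hence $\Sigma_y$ is covered by the $\Pi_0$-translates
of the compact set $\Sigma_y\cap\bigcup_i\gamma_iF$.
The last assertion holds because $|\im z|$ is unbounded on $\Sigma_y$.
\end{proof}

\begin{prop}
\label{eigenvalues}
If the kernel of $\Pi$ is virtually solvable,
then the eigenvalues of all elements of $\Delta_C$ are algebraic units.
\end{prop}
\begin{proof}
By Lemma \ref{cocompactness},
$\Pi_0$ is the fundamental group of a closed aspherical manifold.
Solvable Poincar\'e duality groups are polycyclic by Bieri \cite{Bieri},
so $\Pi_0$ is virtually polycyclic.
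Therefore the group $\Lambda\subset V$
of translations of $T_C$ induced by elements of $\Pi_0$
is finitely generated.

Suppose $\Lambda=0$.
Then the image of $\Pi_0$ in $V\rtimes\bR_{>0}$ is abelian.
It contains a homothety of ratio different from $1$,
and so fixes the center $a\in V$ of this homothety.
Thus $|\re z-a|/|\im z|$ is an unbounded continuous
$\Pi_0$-invariant function on $\Sigma_y$,
contrary to Lemma \ref{cocompactness}.

Hence $\Lambda\ne0$.
It is stable under $g(\Pi)$, which is irreducible by \ref{discreteness}.
So $V$ is a quotient of the representation $\Lambda\otimes_{\bZ}\bR$,
and the eigenvalues of every $g(\gamma)$ are algebraic units.
So is $u(\gamma)=|\det g(\gamma)|^{1/s}$,
and hence so are the eigenvalues of $\delta(\gamma)$.
Every element of $\Delta_C$ has a positive power in $\delta(\Pi)$.
\end{proof}

\section{Comparison of two representations}
\label{comparison}

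We now assume that $\Pi$ consists of complex affine transformations
and that its kernel is virtually solvable.
These assumptions pass to subgroups of finite index.

\begin{para}
\label{algebraic groups}
By Proposition \ref{automorphism group},
$\Pi$ is a discrete subgroup of the real algebraic group of all maps
\[
h:(z,w)\longmapsto(g(h)z+b,\ Aw+Bz+c),
\]
where $g(h)\in\GL(V)$, $b\in V$, $A\in\GL_t(\bC)$,
$B$ is a complex matrix and $c\in\bC^t$.
The linear part $dh$ preserves $E$,
and there is an exact sequence of real representations
\begin{equation}
\label{sequence for E}
0\longrightarrow\bC^t\longrightarrow E\longrightarrow V\longrightarrow0
\end{equation}
in which the action on $\bC^t$ is complex linear.

We identify real algebraic groups with their groups of real points.
Replacing $\Pi$ by a subgroup of finite index,
we assume that its Zariski closure $H$ is Zariski connected.
Let $R$ be the Zariski identity component of the Zariski closure of $\Pi_0$.
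It is solvable and normal in $H$.
Let $R_u$ be its unipotent radical, and set
\[
P=\Pi_0\cap R,\qquad P_u=P\cap R_u .
\]
Both groups are normal in $\Pi$.
The group $P$ has finite index in $\Pi_0$ and is Zariski dense in $R$.
Let $N\subset R_u$ be the Zariski closure of $P_u$,
and set $\fn=\Lie N$.

By the rigidity of tori,
the connected group $H$ acts trivially on the torus $R/R_u$.
Hence $[\Pi,P]\subset P_u$, and by Zariski density
\begin{equation}
\label{commutator}
[H,R]\subset N .
\end{equation}
A discrete Zariski dense subgroup of a real unipotent group is cocompact,
and its logarithms generate a lattice in the Lie algebra
\cite[Theorems 2.1 and 2.12]{Raghunathan}.
So $P_u$ is cocompact in $N$,
and $\fn$ contains a lattice $\fn_{\bZ}$ stable under $\Ad(\Pi)$.
\end{para}

\begin{para}
An element $\xi\in\Lie H$ is an affine vector field on $\bC^{s+t}$.
Its value at a point $x$ is denoted by $\ev_x(\xi)$.
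For $h\in H$ we have
\begin{equation}
\label{equivariance}
\ev_{hx}\circ\Ad(h)=dh\circ\ev_x .
\end{equation}
\end{para}

\begin{lem}
\label{hull}
There is an $H$-stable subspace $\fm$ with $\fn\subset\fm\subset\Lie R$
such that $H$ acts trivially on $\fm/\fn$,
such that $\ev_x(\fm)\subset E$ for all $x\in\bC^{s+t}$,
and such that $\ev_x:\fm\to E$ is bijective for all $x\in\cD$.
\end{lem}
\begin{proof}
By \eqref{commutator}, $R/N$ is an abelian Lie group.
It has finitely many connected components and contains $P/P_u$,
which is finitely generated by Lemma \ref{cocompactness}.
Choose a subgroup $P'$ of finite index in $P$, containing $P_u$,
such that $P'/P_u\simeq\bZ^{\rho}$ lies in the identity component of $R/N$.
By taking logarithms of a basis,
we extend this inclusion to a continuous homomorphism $e:\bR^{\rho}\to R/N$.
Set
\[
M=\{(h,v)\in R\times\bR^{\rho}\ ;\ hN=e(v)\}.
\]
This Lie group is an extension of $\bR^{\rho}$ by $N$.
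It is thus contractible and has no non-trivial compact subgroup.
It contains $P'$ as a cocompact discrete subgroup.

The group $g(R)$ consists of scalars.
Since $M$ is connected, it acts through $R$ on each $\Sigma_y$.
This action is proper, because its restriction
to the cocompact subgroup $P'$ is proper.
The stabilizers are compact, hence trivial.
Moreover $M/P'$ and $\Sigma_y/P'$ are closed aspherical manifolds
with the same fundamental group,
so $\dim M=\dim\Sigma_y$.
It follows that $\Lie M$ embeds in $\Lie R$ and that
\[
\ev_x:\Lie M\longrightarrow T_x\Sigma_y=E\oplus\bR\ii\,y
\]
is bijective for every $x\in\Sigma_y$.

For $\xi\in\Lie R$, let $\chi(\xi)\in\bR$ be the scalar $dg(\xi)$.
The imaginary part of the $z$-component of $\ev_{(z,w)}(\xi)$
is $\chi(\xi)\im z$.
Therefore $\fm=\Lie M\cap\ker\chi$ has the two properties concerning $\ev_x$.
It contains $\fn$ because $N$ is unipotent.
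By \eqref{commutator}, $H$ acts trivially on $(\Lie R)/\fn$,
which gives the remaining assertions.
\end{proof}

\begin{prop}
\label{same factors}
The representations $\fm$ and $E$ of $\Pi$
have the same composition factors, counted with multiplicity.
\end{prop}
\begin{proof}
Let $H=L\ltimes H_u$ be a Levi decomposition,
with $L$ reductive and $H_u$ the unipotent radical \cite{Mostow}.
By complete reducibility, $L$ fixes a point $x_0=(z_0,w_0)$ of $\bC^{s+t}$.
We claim that $\ev_{x_0}:\fm\to E$ is bijective.

Let $L_1\subset L$ be the connected semisimple Lie subgroup
with Lie algebra $[\Lie L,\Lie L]$.
The groups $g(\Pi)$ and $\delta(\Pi)$ have the same commutator subgroup.
So $dg(\Lie H)$ contains $\mathfrak{sl}(V)$
by Theorem \ref{density} and Lemma \ref{cocompactness}.
Since $V$ is irreducible, $g(H_u)=1$.
Consequently $g(L_1)=\SL(V)$.
The vector $\im z_0$ is fixed by this group, and so is zero.

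Choose bases of $\fm$ and $E$, and set $J(x)=\det(\ev_x:\fm\to E)$.
This is a real polynomial on $\bC^{s+t}$ without zeros on $\cD$.
It is $L_1$-invariant by \eqref{equivariance},
because $L_1$ has no non-trivial character.
Let $V'$ be an $L_1$-stable real complement of $E$ in $\bC^{s+t}$.
The map $\im z$ identifies $x_0+V'$ with $V$, equivariantly for $L_1$.
As $\SL(V)$ is transitive on $V\setminus\{0\}$,
the polynomial $J$ is constant on $x_0+V'$.
This affine subspace meets $\cD$.
Hence $J(x_0)\ne0$, which proves the claim.

By \eqref{equivariance}, $\ev_{x_0}$ is then an isomorphism
of representations of $L$.
Since $H_u$ acts trivially on every composition factor,
$\fm$ and $E$ have the same composition factors for $H$,
and therefore for its Zariski dense subgroup $\Pi$.
\end{proof}

\begin{cor}
\label{parity}
Let $W$ be an irreducible complex representation of $\Pi$
with $\dim W>1$ and $W\simeq\overline W$.
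Then the multiplicity of $W$ as a composition factor of $\fn\otimes_{\bR}\bC$
is odd if and only if $W\simeq V\otimes_{\bR}\bC$.
\end{cor}
\begin{proof}
By Lemma \ref{hull} and Proposition \ref{same factors},
this is the multiplicity of $W$ in $E\otimes_{\bR}\bC$.
The multiplicity of $W$ in
$\bC^t\otimes_{\bR}\bC=\bC^t\oplus\overline{\bC^t}$ is even,
and $V\otimes_{\bR}\bC$ is irreducible.
We conclude by \eqref{sequence for E}.
\end{proof}

\begin{prop}
\label{necessity}
There is a number field $K\subset\bR$ with exactly one real place
and $r$ complex places, $1\le r\le t/s$,
such that a subgroup of finite index in $\Delta_C$
is conjugate in $\GL_s(\bR)$ to a subgroup of $\GL_s(\cO_K)$.
\end{prop}
\begin{proof}
By Corollary \ref{parity}, $V\otimes\bC$ occurs in $\fn\otimes\bC$.
Choose a composition factor $F$ of the $\bQ[\Pi]$-module $\fn_{\bZ}\otimes\bQ$
such that $V\otimes\bC$ occurs in $F\otimes\bC$,
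and let $k$ be the multiplicity of $F$.
The module $F$ contains a $\Pi$-stable lattice $F_{\bZ}$.
Let $K_0$ be the center of the division algebra $Q=\End_{\Pi}(F)$,
and write $\dim_{K_0}Q=m^2$.
By Wedderburn's theory,
\[
F\otimes_{\bQ}\bC=\bigoplus_{\sigma:K_0\to\bC}F\otimes_{K_0,\sigma}\bC,
\qquad
F\otimes_{K_0,\sigma}\bC\simeq W_{\sigma}^{\oplus m}.
\]
Here the $W_{\sigma}$ are irreducible, pairwise non-isomorphic
and of the same dimension,
and $\overline{W_{\sigma}}\simeq W_{\overline\sigma}$.
They do not occur in the complexification
of any other simple $\bQ[\Pi]$-module.
Thus each $W_{\sigma}$ has multiplicity $km$ in $\fn\otimes\bC$.

We have $V\otimes\bC\simeq W_{\sigma_0}$ for some $\sigma_0$,
which must be real.
So every $W_{\sigma}$ has dimension $s$,
and $km$ is odd by Corollary \ref{parity}.
If $\sigma$ is any real embedding,
the same corollary gives $W_{\sigma}\simeq W_{\sigma_0}$.
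Hence $\sigma_0$ is the only real embedding of $K_0$.

Since $m$ is odd, $Q\otimes_{K_0,\sigma_0}\bR$ is the matrix algebra $M_m(\bR)$,
in which $Q$ is dense.
Choose $a\in Q$ whose image has $m$ distinct eigenvalues,
exactly one of them real.
The field $K=K_0(a)$ has degree $m$ over $K_0$
and exactly one real embedding,
by which we regard it as a subfield of $\bR$.
Now $\Pi$ acts $K$-linearly on $F$, and $\dim_KF=s$.
The representation $F\otimes_K\bR$ is an $s$-dimensional quotient of
$F\otimes_{K_0}\bR\simeq V^{\oplus m}$,
so it is isomorphic to $V$.
Thus $g(\Pi)\subset\GL_s(K)$ in a suitable basis of $V$.
This group preserves $\cO_KF_{\bZ}$,
which is commensurable with $\cO_K^s$.
After passing to a subgroup of finite index,
we have $g(\Pi)\subset\GL_s(\cO_K)$.

Then $u(\gamma)^s=|\det g(\gamma)|$ is a unit of $\cO_K$ for all $\gamma$.
The $s$-th powers have finite index
in the finitely generated abelian group $u(\Pi)$.
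Passing to a subgroup of finite index once more,
we obtain $u(\Pi)\subset\cO_K^{\times}$,
and hence $\delta(\Pi)\subset\GL_s(\cO_K)$.
By Lemma \ref{cocompactness},
$\delta(\Pi)$ has finite index in $\Delta_C$ and $u(\Pi)$ is infinite.
The latter shows $K\ne\bQ$, that is, $r\ge1$.
Finally,
\[
s(2r+1)=\dim_{\bQ}F\le\dim\fn\le\dim_{\bR}E=s+2t
\]
gives $r\le t/s$.
\end{proof}

\section{Chern-Ricci flow}
\label{flow}

We return to the manifold $X$ of Proposition \ref{compact quotient}.
The explicit solution below is modeled on those in \cite{TW} and \cite{Zheng}.

\begin{para}
By Cheng-Yau \cite{ChengYau} (see also \cite{Fox}),
there is a unique smooth function $\psi$ on $C$
which tends to $+\infty$ at the boundary,
whose Hessian $(\psi_{jk})$ is a complete Riemannian metric,
and which satisfies $\det(\psi_{jk})=e^{2\psi}$.
Uniqueness gives $\psi(gy)=\psi(y)-\log|\det g|$ for $g\in\Aut(C)$.
So $g_B=\frac12\sum\psi_{jk}\,dy_jdy_k$ is a metric on $B=C/\Gamma$.

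The group $\Gamma$ acts on $\bC^t$ by $\sigma(g)=\bigoplus_j\sigma_j(g)$.
A Hermitian metric on the associated flat bundle over $B$
is an equivariant family $(h_{jk}(y))_{y\in C}$ of Hermitian matrices.
Since $\det g$ is a unit of $\cO_K$,
we have $|\det\sigma(g)|^2=|\det g|^{-1}$.
Hence $e^{\psi}\det(h_{jk})$ is $\Gamma$-invariant.
We rescale the metric so that $\det(h_{jk})=e^{-\psi}$.
The forms
\[
\alpha=\ii\,\partial\dbar\,\psi(\im z),\qquad
\beta=\ii\sum h_{jk}(\im z)\,dw_j\wedge d\overline w_k
\]
descend to $X$, where the $w_j$ now denote the coordinates of $\bC^t$.
\end{para}

\begin{prop}
\label{collapse}
The Hermitian forms $\omega_{\tau}=(1+\tau)\alpha+\beta$, $\tau\ge0$,
solve the Chern-Ricci flow
$\partial\omega_{\tau}/\partial\tau=-\Ric(\omega_{\tau})$.
As $\tau\to\infty$, the manifolds $(X,\omega_{\tau}/\tau)$
converge to $(B,g_B)$ in the Gromov-Hausdorff sense.
\end{prop}
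\begin{proof}
We have $\alpha=\frac{\ii}{4}\sum\psi_{jk}\,dz_j\wedge d\overline z_k$.
So the determinant of $\omega_{\tau}$
is a constant multiple of $e^{2\psi}e^{-\psi}$,
and $\Ric(\omega_{\tau})=-\alpha$.

The projection $(X,\omega_{\tau}/\tau)\to(B,(1+\tau^{-1})g_B)$
is a Riemannian submersion with fiber $E/\Lambda$.
It suffices to show that the diameters of the fibers tend to $0$ uniformly.
Since $K\ne\bQ$, the ring $\cO_K$ is dense in $\bR$,
so $\Lambda$ has dense image in $V$.
Given $\varepsilon>0$, the open sets
$\{(v,w)\in E\ ;\ |v|<\varepsilon,\ |w|<\rho\}$, $\rho>0$,
therefore cover the compact torus $E/\Lambda$,
and a single $\rho$ suffices.
Since $B$ is compact, for $\tau\ge1$ every fiber has diameter at most
$c(\varepsilon+\rho\tau^{-1/2})$,
with $c$ independent of $\varepsilon$ and $\tau$.
\end{proof}

\section{Main results}
\label{main results}

\begin{thm}
\label{main theorem}
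Let $C\subset\bR^s$ be an indecomposable divisible cone
which is not homogeneous, and let $t\ge0$.
The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(a)}]
The domain $T_C\times\bC^t$ is divided
by a group of complex affine transformations
whose action on $T_C$ has virtually solvable kernel.
\item[{\rm(b)}]
A subgroup of finite index in $\Delta_C$
is conjugate in $\GL_s(\bR)$ to a subgroup of $\GL_s(\cO_K)$,
where $K\subset\bR$ is a number field with exactly one real place
and $r$ complex places, $1\le r\le t/s$.
\end{enumerate}
They imply $s+t\ge 2s\ge6$.
\end{thm}
\begin{proof}
Proposition \ref{necessity} shows that (a) implies (b).
Assume (b).
After a change of basis, Selberg's lemma provides a torsion-free subgroup
$\Delta\subset\GL_s(\cO_K)$ of finite index in $\Delta_C$.
By Proposition \ref{compact quotient},
an affine group acting faithfully on $T_C$ divides $T_C\times\bC^{rs}$.
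Its product with a lattice in $\bC^{t-rs}$ satisfies (a).
\end{proof}

\begin{cor}
Let $C_{\lambda}$ be the cone in {\rm\ref{KV cones}}, with $\lambda\ne\sqrt2$.
Condition {\rm(a)} holds for some $t$
if and only if $\lambda$ and $2/\lambda$ are algebraic integers
and $\bQ(\lambda)$ has exactly one real place.
These values of $\lambda$ form a countable dense subset of $\bR_{>0}$.
\end{cor}
\begin{proof}
If $\lambda$ is as stated, then $W_{\lambda}\subset\GL_3(\cO_K)$,
where $K=\bQ(\lambda)$ if $\lambda\notin\bQ$
and $K=\bQ(\sqrt[3]{2})$ otherwise.
So (b) holds for large $t$ by Lemma \ref{KV is exotic}.

Conversely, assume (a).
Proposition \ref{eigenvalues} and \eqref{traces} show that
$\lambda$ and $2/\lambda$ are algebraic integers.
By (b), in a suitable basis,
a normal subgroup of finite index in $W_{\lambda}$ lies in $\GL_3(K)$.
It is absolutely irreducible, so it spans $M_3(K)$ over $K$.
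Thus each $s_i$ normalizes $M_3(K)$.
By the Skolem-Noether theorem,
$s_i=c_ig_i$ with $c_i\in\bR$ and $g_i\in\GL_3(K)$.
From $\tr s_i=1$ we get $c_i\in K$.
Hence $\lambda\in K$ by \eqref{traces}.
The degree $[K:\bQ(\lambda)]$ divides $2r+1$ and so is odd.
Every real embedding of $\bQ(\lambda)$
therefore extends to a real embedding of $K$,
and there is only one.

For the density, note that $\bQ(\sqrt[5]{2})$ has one real place
and that its positive units form a subgroup of rank two in $\bR_{>0}$.
\end{proof}

\begin{thm}
\label{counterexample}
For every $n\ge6$ there is a compact complex manifold $X$ of dimension $n$
whose universal cover is a convex domain $\cD\subset\bC^n$
which is not homogeneous.
More precisely, the deck group consists of complex affine transformations,
and every orbit of $\Aut(\cD)$ has real codimension two.
No compact manifold covered by $\cD$ is K\"ahler.

For $n=6$, the manifold $X$ carries a solution of the Chern-Ricci flow
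whose normalization converges in the Gromov-Hausdorff sense
to a Riemannian metric on the product of a circle
and a closed surface of genus at least two.
\end{thm}
\begin{proof}
We apply \ref{data} to
\[
C=C_1,\qquad K=\bQ(\sqrt[3]{2}),\qquad u=1+\sqrt[3]{2}+\sqrt[3]{4},
\]
and to a torsion-free subgroup $\Delta$ of finite index
in $W_1\cap\SL_3(\bZ)$.
Here $s=3$ and $r=1$,
and $u$ is a unit with inverse $\sqrt[3]{2}-1$.
Proposition \ref{compact quotient} gives a compact quotient
of $T_C\times\bC^3$ by the affine maps \eqref{action}.
Let $X$ be its product with a complex torus of dimension $n-6$.
The universal cover of $X$ is $\cD=T_C\times\bC^{n-3}$.

The cone $C$ is exotic by Lemma \ref{KV is exotic},
so Corollaries \ref{not homogeneous} and \ref{not Kahler}
give the assertions on $\cD$.
The last assertion is Proposition \ref{collapse},
because $S/\Delta$ is a closed orientable surface
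whose fundamental group has finite index in a hyperbolic triangle group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benoist}
Y.~Benoist, \emph{Convexes divisibles II},
Duke Math. J. \textbf{120} (2003), 97--120.

\bibitem{Bieri}
R.~Bieri, \emph{Gruppen mit Poincar\'e-Dualit\"at},
Comment. Math. Helv. \textbf{47} (1972), 373--396.

\bibitem{CaoZheng}
K.~Cao and F.~Zheng,
\emph{A class of compact complex manifolds covered by Lie groups},
arXiv:2612.16757.

\bibitem{ChengYau}
S.-Y.~Cheng and S.-T.~Yau,
\emph{The real Monge-Amp\`ere equation and affine flat structures},
Proceedings of the 1980 Beijing Symposium on Differential Geometry
and Differential Equations, Science Press, 1982, 339--370.

\bibitem{EndoPajitnov}
H.~Endo and A.~Pajitnov,
\emph{On a generalization of Inoue and Oeljeklaus-Toma manifolds},
arXiv:1906.07401.

\bibitem{FTWZ}
S.~Fang, V.~Tosatti, B.~Weinkove and T.~Zheng,
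\emph{Inoue surfaces and the Chern-Ricci flow},
J. Funct. Anal. \textbf{271} (2016), 3162--3185.

\bibitem{Fox}
D.~J.~F.~Fox,
\emph{A Schwarz lemma for K\"ahler affine metrics
and the canonical potential of a proper convex cone},
Ann. Mat. Pura Appl. \textbf{194} (2015), 1--42.

\bibitem{Frankel}
S.~Frankel, \emph{Complex geometry of convex domains that cover varieties},
Acta Math. \textbf{163} (1989), 109--149.

\bibitem{FriedGoldman}
D.~Fried and W.~M.~Goldman,
\emph{Three-dimensional affine crystallographic groups},
Adv. Math. \textbf{47} (1983), 1--49.

\bibitem{Inoue}
M.~Inoue, \emph{On surfaces of class ${\rm VII}_0$},
Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{KV}
V.~G.~Kac and E.~B.~Vinberg, \emph{Quasi-homogeneous cones},
Mat. Zametki \textbf{1} (1967), 347--354.

\bibitem{KMO}
W.~Kaup, Y.~Matsushima and T.~Ochiai,
\emph{On the automorphisms and equivalences of generalized Siegel domains},
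Amer. J. Math. \textbf{92} (1970), 475--498.

\bibitem{Mostow}
G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{OT}
K.~Oeljeklaus and M.~Toma,
\emph{Non-K\"ahler compact complex manifolds associated to number fields},
Ann. Inst. Fourier \textbf{55} (2005), 161--171.

\bibitem{OpenAI}
OpenAI, \emph{Symmetry of semialgebraic bounded domains with compact quotient},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Raghunathan}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem{TW}
V.~Tosatti and B.~Weinkove, \emph{The Chern-Ricci flow on complex surfaces},
Compos. Math. \textbf{149} (2013), 2101--2138.

\bibitem{Tsuchihashi}
H.~Tsuchihashi,
\emph{Higher dimensional analogues of periodic continued fractions
and cusp singularities},
T\^ohoku Math. J. \textbf{35} (1983), 607--639.

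\bibitem{VinbergHC}
E.~B.~Vinberg, \emph{The theory of convex homogeneous cones},
Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\bibitem{VinbergDLG}
E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections},
Math. USSR Izv. \textbf{5} (1971), 1083--1119.

\bibitem{Zheng}
T.~Zheng, \emph{The Chern-Ricci flow on Oeljeklaus-Toma manifolds},
Canad. J. Math. \textbf{69} (2017), 220--240.

\end{thebibliography}

\end{document}
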